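\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Radical factorization of $t$-ideals]{Radical factorization of $t$-ideals without the almost Dedekind property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olberding and Reinhart characterized the $t$-SP-monoids that are $t$-almost Dedekind. We study $t$-SP-monoids of arbitrary $t$-dimension. We show that a domain in which each nonzero element lies in only finitely many prime $t$-ideals of height greater than one is a $t$-SP-domain if and only if its principal ideals are finite $t$-products of radical $t$-ideals. Without the finiteness assumption this fails, even if all $t$-finitely generated $t$-ideals factor, but every $t$-ideal is still a quotient of two such products. We realize every spectral space as the space of prime $t$-ideals of height greater than one of a $t$-SP-domain. In particular, a $t$-SP-domain need not be a $w$-SP-domain. We also show that the $t$-class group of a radical factorial monoid can have torsion.
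\end{abstract}

\maketitle

\section{Introduction}

An integral domain is an SP-domain if each of its ideals is a finite product of radical ideals. Vaughan and Yeagy \cite{VY} proved that such a domain is almost Dedekind, and Olberding \cite{O} determined which almost Dedekind domains occur. Reinhart \cite{R1,R2} carried the notion over to monoids with a finitary ideal system $r$. He found a $t$-SP-monoid of $t$-dimension two \cite[Example 4.2]{R2}, so the theorem of Vaughan and Yeagy depends on the ideal system. The later structure theory concerns principally generated lattices of ideals \cite{OR1}, and ideals that lie in maximal ideals only \cite{Sp2}. For the $t$-system, the main theorem of Olberding and Reinhart \cite[Theorem 4.2 and Corollary 4.4]{OR2} states that the following conditions on a monoid $H$ are equivalent: $H$ is a $t$-almost Dedekind $t$-SP-monoid; $H$ is a $w$-SP-monoid; the radical of each nontrivial principal ideal is $t$-invertible; $H$ is a $t$-finite conductor monoid whose principal ideals are finite $t$-products of radical $t$-ideals.

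Each of these conditions forces the set $\Sigma(H)$ of prime $t$-ideals of height greater than one to be empty. Our aim is to go beyond this restriction. Two questions present themselves. Does the theorem survive if both ``$t$-almost Dedekind'' and ``$t$-finite conductor'' are deleted, so that the $t$-SP-property can be tested on principal ideals? And does anything new happen for integral domains, or is every $t$-SP-domain $t$-almost Dedekind? The monoid algebra of Reinhart's example does not settle the second question, since it is not a $t$-SP-domain \cite[Section 6]{OR2}. We answer both questions.

Section 2 fixes the terminology. In Section 3 we assume only that the principal ideals of $H$ are finite $t$-products of radical $t$-ideals. We show that every prime $t$-ideal, whatever its height, then carries a discrete valuation, and that these valuations determine the $t$-ideals. It follows that every $t$-ideal is $t$-cancellative and is a quotient of two finite $t$-products of radical $t$-ideals (Theorem~\ref{structure}). The description of ideals by integer-valued functions goes back, for SP-domains, to \cite{HOR,Sp1}. Constructible limits of essential primes were used in \cite{FT} to study Pr\"ufer $v$-multiplication domains.

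Section 4 contains the main result, Theorem~\ref{main}. The $t$-SP-property can be tested on principal ideals for every domain $R$ in which each nonzero element lies in only finitely many members of $\Sigma(R)$, and for every monoid $H$ in which each element lies in at most one member of $\Sigma(H)$. We also obtain new characterizations of the $w$-SP-property. For instance, $R$ is a $w$-SP-domain if and only if $R[X]$ is a $t$-SP-domain.

In Section 5 we construct monoids and domains with prescribed $\Sigma$. We combine the method of Heinzer and Ohm \cite{HO} (see \cite{K} for a recent variant) with a process that splits prime elements.

Section 6 applies the construction. Every spectral space is $\Sigma(R)$ for some $t$-SP-domain $R$ (Theorem~\ref{realization}), so there are $t$-SP-domains of every $t$-dimension. The finiteness assumption in Theorem~\ref{main} cannot be dropped: there is a domain $R$, with $\Sigma(R)$ countable, in which all $t$-finitely generated $t$-ideals factor but some $t$-ideal does not (Theorem~\ref{counter}). We do not give a criterion for the $t$-SP-property that covers all monoids, and this example shows that factoring the $t$-finitely generated $t$-ideals cannot provide one. Finally, we give a negative answer to the problem, recorded in \cite[Section 4]{OR2}, of whether the $t$-class group of a radical factorial monoid is torsionfree.

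\section{The $t$-system}

Our reference for ideal systems is \cite{HK}. A monoid is commutative and cancellative and has an identity.

\begin{center}
\textit{From now on $H$ is a monoid and $G$ is its quotient group.}
\end{center}

An integral domain $R$ is treated through the monoid $R^{\bullet}=R\setminus\{0\}$, whose nonempty $t$-ideals correspond to the nonzero $t$-ideals of $R$. The trivial ideal is radical and plays no role, so all ideals below are nonempty (respectively nonzero). For the same reason it makes no difference whether a zero is adjoined to $H$, as is allowed in \cite{OR2}.

For $\emptyset\neq A\subseteq H$ put $A^{-1}=\{g\in G\mid gA\subseteq H\}$ and $A_v=(A^{-1})^{-1}$. Let $A_t$ be the union of the sets $E_v$ with $E\subseteq A$ finite and nonempty, and let $A_w=\{x\in H\mid xF\subseteq AH$ for some $F\subseteq H$ with $F_t=H\}$. A $t$-ideal is a set $I$ with $I=I_t$. It is \emph{$t$-finitely generated} if $I=E_t$ for a finite set $E$, and \emph{$t$-invertible} if $(II^{-1})_t=H$. The $t$-product of $I$ and $J$ is $(IJ)_t$. We use the following standard facts. The $t$-factors of a principal ideal are $t$-invertible. A $t$-invertible $t$-ideal is $t$-finitely generated, and its localization at a prime $t$-ideal is principal. The minimal primes of a $t$-ideal are $t$-ideals.

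For a finitary ideal system $r$, the monoid $H$ is an \emph{$r$-SP-monoid} if every $r$-ideal is a finite $r$-product of radical $r$-ideals. It is \emph{radical factorial} if every principal ideal is a finite product of radical principal ideals. We call $H$ \emph{$t$-radical factorial} if every principal ideal is a finite $t$-product of radical $t$-ideals. Radical factorial monoids are $t$-radical factorial. So are $r$-SP-monoids for every finitary $r$, because $r$-invertible $r$-ideals are $t$-ideals and $(A_r)_t=A_t$.

Let $\Y(H)$ be the set of prime $t$-ideals. Its minimal elements form the set $\X(H)$ of height-one primes, and we put $\Sigma(H)=\Y(H)\setminus\X(H)$. The $t$-dimension is the supremum of the numbers of terms of finite chains in $\Y(H)$. The monoid $H$ is \emph{$t$-almost Dedekind} if $H_M$ is a discrete valuation monoid (DVM) for every maximal $t$-ideal $M$. We need two results of Olberding and Reinhart.

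\begin{theorem}\label{known}
\hfill
\begin{itemize}
\item[(1)] \cite[Proposition 3.1 and the paragraph before it]{OR2} If $H$ is $t$-radical factorial, then $H=\bigcap_{Q\in\X(H)}H_Q$, and $H_Q$ is a DVM for all $Q\in\X(H)$.
\item[(2)] \cite[Theorem 4.2 and Corollary 4.4]{OR2} $H$ is a $w$-SP-monoid if and only if it is a $t$-almost Dedekind $t$-SP-monoid, if and only if $\sqrt{xH}$ is $t$-invertible for all $x\in H$.
\end{itemize}
\end{theorem}

Put $V(A)=\{P\in\Y(H)\mid A\subseteq P\}$. Unless stated otherwise, $\Y(H)$ carries the constructible topology, that is, the topology of a subspace of $\{0,1\}^H$. The sets $V(E)\setminus V(s)$, with $E\subseteq H$ finite and nonempty and $s\in H$, form a basis. Since $t$ is finitary, $V(x)$ is closed in $\{0,1\}^H$ for each $x\in H$. Hence $V(I)$ is compact for every $t$-ideal $I$, and it is also open if $I$ is $t$-finitely generated. A subset of $\Y(H)$ is an \emph{up-set} if with each member it contains all larger ones. We write $\chi_A$ for the characteristic function of $A$, and $C_c(Y,\Z)$ for the group of continuous functions $Y\to\Z$ with compact support.

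\section{Results for $t$-radical factorial monoids}

We begin with a lemma that will also identify the $t$-ideals in our examples. Let $Y$ be a Hausdorff space and let $u:G\to C_c(Y,\Z)$, $x\mapsto(u_y(x))_{y\in Y}$, be a homomorphism with $H=\{x\in G\mid u(x)\geq 0\}$. For $\emptyset\neq A\subseteq H$ let $u(A)$ be the pointwise minimum of the functions $u(a)$ with $a\in A$. Put $P_y=\{x\in H\mid u_y(x)>0\}$. We call $y$ \emph{essential} if for each $x\in G$ with $u_y(x)\geq 0$ there is some $s\in H\setminus P_y$ with $sx\in H$.

\begin{lemma}\label{rep}
Suppose that the essential points are dense in $Y$.
\begin{itemize}
\item[(1)] $A_t=\{x\in H\mid u(x)\geq u(A)\}$ whenever $\emptyset\neq A\subseteq H$.
\item[(2)] The prime $t$-ideals of $H$ are precisely the nonempty sets $P_y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) First let $A$ be finite. If $u(x)\geq u(A)$ and $g\in A^{-1}$, then $u(gx)\geq 0$. Thus $x\in A_v$. Conversely, let $x\in A_v$, let $y$ be essential, and choose $a\in A$ with $u_y(a)=u_y(A)$. There is some $s\in H\setminus P_y$ with $s/a\in A^{-1}$. Then $sx/a\in H$, so $u_y(x)\geq u_y(A)$. Since $u(x)$ and $u(A)$ are continuous, this holds for all $y\in Y$.

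For arbitrary $A$ the inclusion $\subseteq$ follows. Let $u(x)\geq u(A)$ and fix $a_0\in A$. The open sets $\{y\mid u_y(x)\geq u_y(a)\}$, $a\in A$, cover the compact support of $u(a_0)$. So $u(x)\geq u(E)$ for a finite set $E$ with $a_0\in E\subseteq A$, and $x\in A_t$.

(2) A nonempty $P_y$ is prime, and it is a $t$-ideal by (1). Let $P\in\Y(H)$. For finite nonempty $E\subseteq P$ and $s\in H\setminus P$, consider the compact set $\{y\mid u_y(E)>0,\ u_y(s)=0\}$. If it were empty, then $u(s^N)\geq u(E)$ for large $N$, and so $s^N\in E_t\subseteq P$, which is false. These sets therefore have the finite intersection property, and $P=P_y$ for any point $y$ in their intersection.
\end{proof}

\begin{proposition}\label{order}
Let $H$ be $t$-radical factorial. There is a homomorphism $\nu:G\to C_c(\Y(H),\Z)$ such that
\[
\nu_P(x)=|\{i\mid J_i\subseteq P\}|\qquad\textnormal{for all }P\in\Y(H)
\]
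whenever $x\in H$ and $xH=(J_1\cdots J_n)_t$ with radical $t$-ideals $J_i$. Moreover, the following hold.
\begin{itemize}
\item[(1)] $\X(H)$ is dense in $\Y(H)$.
\item[(2)] If $x\in H$, then $\nu_P(x)>0$ if and only if $x\in P$, and $\nu_P(x)\leq\nu_Q(x)$ whenever $P\subseteq Q$.
\item[(3)] $I=\{x\in H\mid\nu(x)\geq\nu(I)\}$ and $\nu((IJ)_t)=\nu(I)+\nu(J)$ for all $t$-ideals $I,J$. If $I$ is $t$-finitely generated, then $\nu(I)$ is continuous.
\item[(4)] Let $J$ be a radical $t$-ideal. If $J$ is $t$-invertible, then $\nu(J)=\chi_{V(J)}$. In any case $\nu_P(J)=1$ for each minimal prime $P$ of $J$.
\item[(5)] If $H=R^{\bullet}$ for a domain $R$, then each $\nu_P$ is a valuation of the quotient field of $R$.
\end{itemize}
\end{proposition}

\begin{proof}
For $Q\in\X(H)$ let $\nu_Q$ be the normalized valuation of the DVM $H_Q$ (Theorem~\ref{known}(1)). If $E\subseteq H$ is finite and $e\in E$ has least value, then $s/e\in E^{-1}$ for some $s\in H\setminus Q$. Hence $\nu_Q(A_t)=\nu_Q(A)$ for all nonempty $A\subseteq H$. If $J\subseteq Q$ is radical, then $J_Q=Q_Q$ and $\nu_Q(J)=1$. So the displayed formula holds on $\X(H)$. In particular, $Q\mapsto\nu_Q(x)$ is bounded on $\X(H)$.

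Suppose that a basic open set $V(E)\setminus V(s)$ contains some $P$ but misses $\X(H)$. For large $N$ we have $\nu_Q(s^N)\geq\nu_Q(E)$ for all $Q\in\X(H)$. Then $s^NE^{-1}\subseteq\bigcap_QH_Q=H$, so $s^N\in E_v\subseteq P$, a contradiction. This proves (1).

The factors $J_i$ of $xH$ are $t$-invertible, so $\nu(x):=\sum_i\chi_{V(J_i)}$ is continuous with compact support. It extends the function $Q\mapsto\nu_Q(x)$ on the dense set $\X(H)$. Consequently it does not depend on the factorization, and $\nu(xy)=\nu(x)+\nu(y)$. Thus $\nu$ extends to a homomorphism on $G$. In the situation of (5), the inequality $\nu(x+y)\geq\min(\nu(x),\nu(y))$ also passes from $\X(H)$ to $\Y(H)$ by continuity. Statement (2) is clear from the formula.

We have $H=\{x\in G\mid\nu(x)\geq 0\}$ and the points of $\X(H)$ are essential. Lemma~\ref{rep}(1) now gives $\nu(A_t)=\nu(A)$ for all nonempty $A\subseteq H$, and it gives (3).

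If $J$ is radical and $t$-invertible, then the continuous functions $\nu(J)$ and $\chi_{V(J)}$ agree on $\X(H)$, hence everywhere. Each $P\in\Y(H)$ contains such an ideal, and so contains an element $\pi$ with $\nu_P(\pi)=1$. If $P$ is a minimal prime of a radical $t$-ideal $J$, then $J_P=P_P$, so $s\pi\in J$ for some $s\notin P$. This proves (4).
\end{proof}

At a prime that is not minimal over it, a radical $t$-ideal may have order greater than one. This is the source of the difficulties in higher dimension. The next lemma supplies radical $t$-ideals for which it does not happen.

\begin{lemma}\label{tame}
Let $H$ be $t$-radical factorial, $J$ a $t$-invertible radical $t$-ideal and $A\subseteq V(J)$ a closed up-set. Then there is a radical $t$-ideal $L$ with $\nu(L)=\chi_A$.
\end{lemma}

\begin{proof}
Let $L=\bigcap_{P\in A}P$, with $L=H$ if $A=\emptyset$. Since $J\subseteq L$, we have $\chi_A\leq\nu(L)\leq\nu(J)\leq 1$. Let $Q\in\Y(H)\setminus A$. No member of $A$ is contained in $Q$, so the open sets $V(s)$ with $s\notin Q$ cover the compact set $A$. A product of finitely many of these elements $s$ lies in $L\setminus Q$. Hence $\nu_Q(L)=0$.
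\end{proof}

\begin{theorem}\label{structure}
Let $H$ be $t$-radical factorial, for instance an $r$-SP-monoid for some finitary ideal system $r$. Let $I$ be a $t$-ideal.
\begin{itemize}
\item[(1)] $(P^k)_t=\{x\in H\mid\nu_P(x)\geq k\}$ for all $P\in\Y(H)$ and $k\in\N$.
\item[(2)] If $J,L$ are $t$-ideals with $(IJ)_t=(IL)_t$, then $J=L$.
\item[(3)] $I$ is a finite intersection of $t$-powers of radical $t$-ideals.
\item[(4)] There are finite $t$-products $B,C$ of radical $t$-ideals with $(IB)_t=C$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $P$ contains a $t$-invertible radical $t$-ideal, $\nu(P)=\chi_{V(P)}$. So (1) follows from Proposition~\ref{order}(2),(3), and (2) follows from Proposition~\ref{order}(3).

Choose $x\in I$ and write $xH=(J_1\cdots J_n)_t$ with radical $t$-ideals $J_i$. Then $\nu(I)\leq n$. For $1\leq k\leq n$, the set $F_k=\{P\mid\nu_P(I)\geq k\}$ is a closed up-set contained in $\bigcup_iV(J_i)$. For $\emptyset\neq S\subseteq\{1,\dots,n\}$, Lemma~\ref{tame} gives a radical $t$-ideal $L_{k,S}$ such that $\nu(L_{k,S})$ is the characteristic function of $F_k\cap\bigcap_{i\in S}V(J_i)$. We have
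\[
\nu(I)=\max_{k,S}k\,\nu(L_{k,S})\qquad\textnormal{and}\qquad
\nu(I)=\sum_k\chi_{F_k}=\sum_{k,S}(-1)^{|S|-1}\nu(L_{k,S}),
\]
the last equality by inclusion and exclusion. By Proposition~\ref{order}(3), the first formula gives (3) and the second gives (4).
\end{proof}

\section{On $t$-SP-monoids and $w$-SP-monoids}

We now ask when the denominator $B$ in Theorem~\ref{structure}(4) can be removed. The idea is to start from a factorization of a smaller ideal and to enlarge its factors.

\begin{lemma}\label{greedy}
Let $H$ be $t$-radical factorial, $I$ a $t$-ideal, and $J_1,\dots,J_n$ $t$-invertible radical $t$-ideals with $J_1\cdots J_n\subseteq I$. For $P\in\Y(H)$ put $S(P)=\{i\mid J_i\subseteq P\}$, and let $T(P)$ consist of the $\nu_P(I)$ smallest elements of $S(P)$.
\begin{itemize}
\item[(1)] If $T(P)\subseteq T(Q)$ whenever $P\subseteq Q$, then $I$ is a $t$-product of $n$ radical $t$-ideals.
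\item[(2)] The hypothesis of \textnormal{(1)} holds if $(J_1\cdots J_n)_t=xH$ and $\nu_Q(x)=\nu_Q(I)$ for all $Q\in\Sigma(H)\cap V(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $T(P)$ is well defined, because $\nu_P(I)\leq\sum_i\nu_P(J_i)=|S(P)|$.

(1) Put $A_i=\{P\mid i\in T(P)\}$. This is an up-set by hypothesis. It is closed, since
\[
A_i=V(J_i)\cap\bigcap_{y\in I}\Big\{P\;\Big|\;\nu_P(y)\geq\sum_{j\leq i}\nu_P(J_j)\Big\}.
\]
By Lemma~\ref{tame} there are radical $t$-ideals $L_i$ with $\nu(L_i)=\chi_{A_i}$. Then $\sum_i\nu_P(L_i)=|T(P)|=\nu_P(I)$ for all $P$, so $I=(L_1\cdots L_n)_t$.

(2) Let $P\subsetneq Q$ and $T(P)\neq\emptyset$. Then $Q\in\Sigma(H)\cap V(I)$, so $T(Q)=S(Q)\supseteq S(P)\supseteq T(P)$.
\end{proof}

\begin{proposition}\label{finite}
Let $H$ be $t$-radical factorial and $I$ a $t$-ideal. Suppose that $\Sigma(H)\cap V(I)$ has at most one element, or that it is finite and $H=R^{\bullet}$ for a domain $R$. Then $I$ is a finite $t$-product of radical $t$-ideals.
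\end{proposition}

\begin{proof}
Let $\Sigma(H)\cap V(I)=\{Q_1,\dots,Q_k\}$. By Lemma~\ref{greedy} it suffices to find $x\in I$ with $\nu_{Q_j}(x)=\nu_{Q_j}(I)$ for all $j$. This is trivial if $k\leq 1$. For domains we use the usual prime avoidance argument, by induction on the number of primes. Number them so that $Q_k$ contains none of the others, and let $x\in I$ have the required value at $Q_1,\dots,Q_{k-1}$. If $x$ fails at $Q_k$, choose $y\in I$ with $\nu_{Q_k}(y)=\nu_{Q_k}(I)$, and choose $a\in(Q_1\cap\dots\cap Q_{k-1})\setminus Q_k$. Then $\nu_{Q_j}(ay)>\nu_{Q_j}(x)$ for $j<k$, while $\nu_{Q_k}(ay)=\nu_{Q_k}(I)<\nu_{Q_k}(x)$. By Proposition~\ref{order}(5), the element $x+ay\in I$ has the required value at every $Q_j$.
\end{proof}

\begin{theorem}\label{main}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $H=R^{\bullet}$ for an integral domain $R$, and each element of $H$ lies in only finitely many prime $t$-ideals of height greater than one.
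\item[(b)] Each element of $H$ lies in at most one prime $t$-ideal of height greater than one.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(1)] $H$ is a $t$-SP-monoid.
\item[(2)] $H$ is an $r$-SP-monoid for some finitary ideal system $r$ on $H$.
\item[(3)] Every principal ideal of $H$ is a finite $t$-product of radical $t$-ideals.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) was noted in Section 2.

(3) $\Rightarrow$ (1): If $I$ is a $t$-ideal and $x\in I$, then $V(I)\subseteq V(x)$. So Proposition~\ref{finite} applies to $I$.
\end{proof}

Condition (b) holds for all $t$-almost Dedekind monoids. It also holds for all monoids of $t$-dimension two with a single maximal $t$-ideal, such as \cite[Example 4.2]{R2}. The next result locates the $w$-SP-monoids among the $t$-radical factorial ones.

\begin{corollary}\label{wsp}
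The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is a $w$-SP-monoid.
\item[(2)] $H$ is $t$-radical factorial and $\sqrt{xH}$ is $t$-finitely generated for all $x\in H$.
\item[(3)] $H$ is $t$-radical factorial and $\Sigma(H)=\emptyset$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Theorem~\ref{known}(2), and (3) $\Rightarrow$ (1) follows from Theorems~\ref{known} and~\ref{main}.

(2) $\Rightarrow$ (3): Suppose that $P\subsetneq Q$ are prime $t$-ideals. Choose $x\in P$ and $y\in Q\setminus P$, and put $N=\sqrt{xyH}\subseteq P$. The function $\nu(N)$ is continuous and at most $1$ on $\X(H)$, so $\nu(N)\leq 1$. Choose $z\in N$ with $\nu_Q(z)=1$. Some radical $t$-factor $J$ of $yH$ lies in $Q$. We have $N\subseteq J$ and $J\nsubseteq P$. Since $J$ is $t$-invertible, $zH=(JL)_t$ for a $t$-ideal $L$, and $\nu_Q(L)=0$. Hence $L\nsubseteq P$, and so $z\notin P$, a contradiction.
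\end{proof}

For polynomial rings no assumption on $\Sigma$ is needed.

\begin{proposition}\label{poly}
For an integral domain $R$ the following are equivalent:
\begin{itemize}
\item[(1)] $R$ is a $w$-SP-domain.
\item[(2)] $R[X]$ is a $t$-SP-domain.
\item[(3)] $R[X]$ is $t$-radical factorial.
\end{itemize}
\end{proposition}

\begin{proof}
By \cite[Proposition 6.4(1)]{OR2}, $R$ is a $w$-SP-domain if and only if $R[X]$ is one. So (1) $\Rightarrow$ (2) $\Rightarrow$ (3). Assume (3). By Corollary~\ref{wsp} it suffices to show that each maximal $t$-ideal $Q$ of $R[X]$ has height one. This is clear if $Q\cap R=0$. Otherwise $Q=M[X]$ with $M=Q\cap R$ \cite[Proposition 1.1]{HZ}.

Let $K$ be the quotient field of $R$. For $g\in K[X]$ let $c(g)$ be the $R_M$-module generated by the coefficients of $g$. Put $U=\{g\mid c(g)=R_M\}$ and $D=R[X]_Q=U^{-1}R_M[X]$. By Theorem~\ref{known}(1) the ring $R[X]$ is integrally closed, and hence so is $R_M$. Therefore $c(gh)_v=(c(g)c(h))_v$ for all nonzero $g,h\in K[X]$ \cite[Proposition 34.8]{G}. Also, $c(gh)=c(h)$ for $g\in U$, by the Dedekind--Mertens lemma.

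Suppose that $R_M$ is not a valuation domain. Choose $a,b\in R_M$, neither dividing the other, with $\nu_Q(a)$ minimal. Then $a$ and $b$ are nonunits without a common nonunit divisor in $R_M$. Put $f=a^2+b^2X$. In $D$, the element $f$ is a product of $\nu_Q(f)\geq 2$ nonunits that generate radical ideals. In $U^{-1}K[X]$ it is a prime or a unit, so one of these factors, say $z$, becomes a unit there. We may assume that $z\in R_M[X]$. Then $zh\in U$ for some $h\in K[X]$, and the content formula gives $c(z)c(h)=R_M$. Hence $c(z)=dR_M$ for some $d$, and $zD=dD$. Since $d$ divides $f$ in $D$, it divides $a^2$ and $b^2$. Since $dD$ is radical, $a,b\in dD\cap R_M=dR_M$. But $d$ is a nonunit, a contradiction.

Thus $R_M$ is a valuation domain, and so is $D$. As the valuation ring of $\nu_Q$ dominates $D$, the two rings are equal, and $Q$ has height one.
\end{proof}

\section{A construction of radical factorial monoids and domains}

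Let $Z$ be a nonempty compact totally disconnected Hausdorff space. Let $\A$ be a family of clopen subsets of $Z$ that contains $\emptyset$, covers $Z$, and distinguishes any two points of $Z$. We obtain a partial order on $Z$ by writing $z\leq z'$ if each member of $\A$ that contains $z$ also contains $z'$. Let $\Gamma$ be the additive monoid generated by the functions $\chi_A$, $A\in\A$.

Let $\alpha:\Pi\to\A$ be a map from a discrete set $\Pi$ such that every fibre has at least two elements. Let $\overline{\N}=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and put $Y=\Pi\sqcup(Z\times\overline{\N})$. We identify $Z$ with $Z\times\{\infty\}$ and call the sets $Z\times\{n\}$, $n\in\N$, the \emph{layers}. Define
\[
G_\alpha=\Big\{\varphi\in C_c(Y,\Z)\;\Big|\;\varphi|_Z=\sum_{p\in\Pi}\varphi(p)\chi_{\alpha(p)}\Big\},\qquad H_\alpha=\{\varphi\in G_\alpha\mid\varphi\geq 0\}.
\]
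By compactness, each $\varphi\in G_\alpha$ agrees with $\varphi|_Z$ on all but finitely many layers. Let $g_{p,n}\in H_\alpha$ be the characteristic function of $\{p\}\cup(\alpha(p)\times[n,\infty])$, and put $P_y=\{\varphi\in H_\alpha\mid\varphi(y)>0\}$.

\begin{proposition}\label{monoid}
The monoid $H_\alpha$ is radical factorial. The map $y\mapsto P_y$ is a bijection $Y\to\Y(H_\alpha)$, and $\nu_{P_y}(\varphi)=\varphi(y)$. We have $P_y\subsetneq P_{y'}$ if and only if either $y\in\Pi$ and $y'\in\alpha(y)$, or $y,y'\in Z$ and $y<y'$. In particular, $\Sigma(H_\alpha)=\{P_z\mid z\in Z\}$.
\end{proposition}

\begin{proof}
An element of $H_\alpha$ with values in $\{0,1\}$ generates a radical ideal. If $\varphi\in H_\alpha$ and $n$ is large, then $\varphi-\sum_p\varphi(p)g_{p,n}$ is nonnegative and supported on finitely many layers. So it is a sum of characteristic functions of clopen subsets of layers. Thus $\varphi$ is a sum of $\{0,1\}$-valued elements, and $H_\alpha$ is radical factorial.

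Let $\varphi\in G_\alpha$ and $\varphi^-=\max(-\varphi,0)$. For large $n$ the element
\[
s=\sum_{p\in\Pi}\varphi^-(p)g_{p,n}+\varphi^-\chi_{Z\times[1,n)}
\]
satisfies $s\in H_\alpha$ and $s+\varphi\in H_\alpha$. Hence $G_\alpha$ is the quotient group of $H_\alpha$. If $y\in Y\setminus Z$ and $\varphi(y)\geq 0$, then $s(y)=0$ for large $n$. So the points of the dense set $Y\setminus Z$ are essential. Every $P_y$ is nonempty, and by Lemma~\ref{rep} these are the prime $t$-ideals. Counting the $\{0,1\}$-valued summands of $\varphi$ that lie in $P_y$ gives $\nu_{P_y}(\varphi)=\varphi(y)$.

The stated relations between $y$ and $y'$ imply $P_y\subseteq P_{y'}$, by the definition of $G_\alpha$. Conversely, let $y\neq y'$ and $P_y\subseteq P_{y'}$. Then $y$ is not in a layer, since otherwise the characteristic function of a small clopen neighbourhood of $y$ would lie in $P_y\setminus P_{y'}$. If $y\in\Pi$, then $g_{y,n}(y')=1$ for all $n$, so $y'\in\alpha(y)$. If $y\in A\in\A$, choose $p\neq q$ with $\alpha(p)=\alpha(q)=A$. Then $g_{p,n}(y')=g_{q,n}(y')=1$ for all $n$, so $y'\in A$. Hence $y\in Z$ implies $y'\in Z$ and $y<y'$. It also follows that $y\mapsto P_y$ is injective.
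\end{proof}

To pass to domains we must force elements to factor. The next lemma is a familiar application of Nagata's criterion for factoriality.

\begin{lemma}\label{split}
Let $D$ be a factorial domain, $p\in D$ a prime element, and $S_1,\dots,S_{m-1}$ indeterminates, where $m\geq 2$. Put $S_m=p/(S_1\cdots S_{m-1})$ and $E=D[S_1,\dots,S_m]$. Then $E$ is factorial, the $S_j$ are prime in $E$, and each prime $q$ of $D$ not associated to $p$ is prime in $E$ and satisfies $qE\cap D=qD$.
\end{lemma}

\begin{proof}
Let $B$ be a domain and $0\neq b\in B$. The ring $B[X_1,\dots,X_m]/(X_1\cdots X_m-b)$ is spanned over $B$ by the monomials that omit at least one variable. Under $X_m\mapsto b/(X_1\cdots X_{m-1})$ these become nonzero multiples of distinct Laurent monomials. So this ring is a domain, and the monomials form a $B$-basis. For $B=D$ and $b=p$ this gives a presentation of $E$ and shows that $qE\cap D=qD$. Taking $B=D/qD$ shows that $q$ is prime in $E$. Also $E/S_jE$ is a polynomial ring over $D/pD$, so $S_j$ is prime.

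The $p$-adic valuation extends to a $\Z$-valued valuation with value $1$ on $S_j$ and $0$ on the other $S_i$. It is nonnegative on $E$, so no nonzero element of $E$ is divisible by all powers of $S_j$. Finally, $E[1/(S_1\cdots S_m)]$ is a Laurent polynomial ring over $D[1/p]$, hence factorial. By Nagata's criterion, $E$ is factorial.
\end{proof}

\begin{proposition}\label{domain}
Suppose that $\Gamma$ is closed under pointwise minima, and let $k$ be a field. Then there are a map $\alpha:\Pi\to\A$ as above and an integral domain $R\supseteq k$ such that $R^{\bullet}/R^{\times}\cong H_\alpha$.
\end{proposition}

\begin{proof}
A family $\omega=(\omega_z)_{z\in Z}$ of $\Z$-valued (possibly trivial) valuations of a field $F$ will be called \emph{continuous} if $\omega(x):z\mapsto\omega_z(x)$ is continuous for each $x\in F^{\times}$. Given indeterminates $T_\lambda$ and continuous \emph{weights} $\theta_\lambda:Z\to\Z$, the rule
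\[
\omega\Big(\sum_ec_eT^e\Big)=\min_{c_e\neq 0}\Big(\omega(c_e)+\sum_\lambda e_\lambda\theta_\lambda\Big)
\]
on Laurent polynomials extends $\omega$ to a continuous family on $F(\{T_\lambda\})$.

We construct factorial domains $D_0\subseteq D_1\subseteq\cdots$ with quotient fields $K_n$, together with a continuous family $\omega$ such that $\omega(D_n^{\bullet})\subseteq\Gamma$. A prime element $p$ is \emph{good} if $\omega(p)=\chi_A$ for some $A\in\A$. Let $D_0=k[X_A,X'_A\mid A\in\A]$. Let $\omega$ be trivial on $k$, and give $X_A$ and $X'_A$ the weight $\chi_A$. Since $\Gamma$ is closed under minima, $\omega(D_0^{\bullet})\subseteq\Gamma$.

Suppose that $D_{n-1}$ is constructed. Choose one prime $p$ from each class of associated primes of $D_{n-1}$ that are not good, and write $\omega(p)=\chi_{A_1}+\dots+\chi_{A_m}$ with $A_j\in\A$ and $m\geq 2$ depending on $p$. Adjoin indeterminates $S_{p,1},\dots,S_{p,m-1}$ with weights $\chi_{A_1},\dots,\chi_{A_{m-1}}$, and put $S_{p,m}=p/(S_{p,1}\cdots S_{p,m-1})$. Then $\omega(S_{p,m})=\chi_{A_m}$. Let $F_n$ be the field generated over $K_{n-1}$ by all the $S_{p,j}$. For each clopen set $B\subseteq Z$ adjoin a further indeterminate $T_{B,n}$ of weight $0$. Let $D_n$ be generated over $D_{n-1}$ by all $S_{p,j}$ and all $T_{B,n}^{\pm1}$.

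\smallskip
\textsc{Claim 1.} $D_n$ is factorial. The $S_{p,j}$ and the good primes of $D_{n-1}$ are prime in $D_n$, and nonassociated good primes of $D_{n-1}$ stay nonassociated.

For a finite set $\Phi$ of chosen primes, let $E_\Phi$ be generated over $D_{n-1}$ by the $S_{p,j}$ with $p\in\Phi$. By Lemma~\ref{split}, $E_\Phi$ is factorial. A prime of $E_\Phi$ that is not associated to a chosen prime outside $\Phi$ remains prime in all larger $E_{\Phi'}$, and nonassociated primes of this kind stay nonassociated. This applies to the good primes of $D_{n-1}$ and to the $S_{p,j}$ with $p\in\Phi$. It also applies to all prime factors of a given nonzero element of $E_\Phi$, once $\Phi$ has been enlarged by finitely many primes. So the assertions hold for the directed union of the $E_\Phi$, and $D_n$ is a Laurent polynomial ring over this union.\qed(Claim 1)

\smallskip
\textsc{Claim 2.} $\omega(D_n^{\bullet})\subseteq\Gamma$.

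Each $x\in D_n^{\bullet}$ is a $D_{n-1}$-linear combination of monomials in the $S_{p,j}$ and the $T_{B,n}^{\pm1}$ which, for every $p$, omit at least one $S_{p,j}$. Distinct monomials of this form are $K_{n-1}^{\times}$-multiples of distinct Laurent monomials in the new indeterminates. Hence $\omega(x)$ is the minimum of the values of the nonzero terms, and these values lie in $\Gamma$.\qed(Claim 2)

\smallskip
Put $D=\bigcup_nD_n$ and $K=\bigcup_nK_n$. Each prime of $D_{n-1}$ is a product of good primes of $D_n$, and good primes remain prime at all later stages. So $D$ is factorial, and all its primes are good. Let $\Pi$ be a set of representatives of these primes, and define $\alpha$ by $\omega(p)=\chi_{\alpha(p)}$. The primes $X_A$ and $X'_A$ show that each fibre has at least two elements. Let $\mathsf{v}_p$ be the $p$-adic valuation. Since $\omega\geq 0$ on $D^{\bullet}$, it vanishes on $D^{\times}$. Therefore $\omega(x)=\sum_p\mathsf{v}_p(x)\chi_{\alpha(p)}$ for all $x\in K^{\times}$.

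For $n\in\N$ define a continuous family $\omega^{(n)}$ on $K$ as follows. Start with the restriction of $\omega$ to $F_n$, give $T_{B,n}$ the weight $\chi_B$, and give the weight $0$ to all indeterminates of later stages. For $x\in K^{\times}$ define $u(x):Y\to\Z$ by
\[
u_p(x)=\mathsf{v}_p(x),\qquad u_{(z,n)}(x)=\omega^{(n)}_z(x),\qquad u_z(x)=\omega_z(x).
\]
If $x\in K_m^{\times}$, then $\omega^{(n)}(x)=\omega(x)$ for all $n>m$. So $u$ is a homomorphism $K^{\times}\to G_\alpha$. Moreover, $u(T_{B,n})=\chi_{B\times\{n\}}$. If $\varphi\in G_\alpha$, then $\varphi-u(\prod_pp^{\varphi(p)})$ is supported on finitely many layers, so it lies in the group generated by the $u(T_{B,n})$. Thus $u$ is surjective. Each $u_y$ is a valuation that is trivial on $k$. The intersection $R$ of their valuation rings contains $k$, and $u$ induces an isomorphism $R^{\bullet}/R^{\times}\to H_\alpha$.
\end{proof}

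The $t$-ideals of $R$ correspond to those of $R^{\bullet}/R^{\times}$, compatibly with $t$-products, radicals and finite generation. So we may compute in $H_\alpha$. We write $\nu_y$ for $\nu_{P_y}$.

\section{Realization and counterexamples}

Recall that the spectral spaces are the spaces homeomorphic to prime spectra of commutative rings. Such a space is compact, Hausdorff and totally disconnected in its constructible topology \cite{Ho}.

\begin{theorem}\label{realization}
Let $W$ be a nonempty spectral space and $k$ a field. There is a radical factorial $t$-SP-domain $R\supseteq k$ such that $\Sigma(R)$, with the Zariski topology, is homeomorphic to $W$. This domain has $t$-dimension $\dim W+2$ and is not a $w$-SP-domain.
\end{theorem}

\begin{proof}
Let $Z$ be $W$ with the constructible topology, and let $\A$ consist of the complements of the quasi-compact open subsets of $W$. Then $z\leq z'$ means that $z'$ is a specialization of $z$. Since $\A$ is closed under finite unions and intersections, $\Gamma$ consists of the bounded functions $h:Z\to\N_0$ with $\{h\geq j\}\in\A$ for all $j$. So $\Gamma$ is closed under minima. Let $\alpha$ and $R$ be as in Proposition~\ref{domain}.

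By Proposition~\ref{monoid}, $R$ is radical factorial, $\Sigma(R)$ is identified with $Z$, and the $t$-dimension is as stated. The basic Zariski closed sets $\{z\in Z\mid\varphi(z)>0\}$, $\varphi\in H_\alpha$, are exactly the members of $\A$. Hence $\Sigma(R)\cong W$. By Corollary~\ref{wsp}, $R$ is not a $w$-SP-domain.

Let $I$ be a $t$-ideal of $H_\alpha$, and put $f(y)=\nu_y(I)$. Let $p_1,\dots,p_m$ list each $p\in\Pi$ exactly $f(p)$ times. For $z\in Z$ we have $f(z)=|\{j\mid z\in\alpha(p_j)\}|+h(z)$, where
\[
h(z)=\min_{\varphi\in I}\sum_{p\in\Pi}(\varphi(p)-f(p))\chi_{\alpha(p)}(z).
\]
The function $h$ is nonnegative and order preserving. Choose $q\in\Pi$ with $\alpha(q)=Z$, and let $N=\max f$. Let $J_j$ be the radical principal ideal generated by $g_{p_j,1}$ for $j\leq m$, and by $g_{q,1}$ for $m<j\leq m+N$. The sum of these generators is at least $f$, so it lies in $I$. In the notation of Lemma~\ref{greedy},
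\begin{align*}
T(P_p)&=\{j\leq m\mid p_j=p\}&&(p\in\Pi),\\
T(P_z)&=\{j\leq m\mid z\in\alpha(p_j)\}\cup\{m+1,\dots,m+h(z)\}&&(z\in Z).
\end{align*}
The inclusions between prime $t$-ideals are listed in Proposition~\ref{monoid}, and $T$ preserves all of them. By Lemma~\ref{greedy}(1), $I$ is a finite $t$-product of radical $t$-ideals.
\end{proof}

Taking $W$ finite, we see that Theorem~\ref{main}(a) applies to $t$-SP-domains of every finite $t$-dimension. By Proposition~\ref{poly}, the polynomial ring over a domain from Theorem~\ref{realization} is never a $t$-SP-domain. We now show that the finiteness condition in Theorem~\ref{main}(a) cannot be omitted.

\begin{theorem}\label{counter}
There is a radical factorial domain $R$ of $t$-dimension three, with $\Sigma(R)$ countable, such that every $t$-finitely generated $t$-ideal of $R$ is a finite $t$-product of radical $t$-ideals, but $R$ is not a $t$-SP-domain.
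\end{theorem}

\begin{proof}
Let $Z=\{a_i,b_i,c_i\mid i\in\overline{\N}\}$ be the disjoint union of three copies of $\overline{\N}$. Let $\A$ consist of the clopen sets that contain $c_i$ whenever they contain $a_i$ or $b_i$, and that do not contain both $a_\infty$ and $b_\infty$. The only strict order relations are $a_i<c_i$ and $b_i<c_i$. The monoid $\Gamma$ consists of the continuous functions $h:Z\to\N_0$ such that
\begin{equation}\label{cone}
h(a_i),h(b_i)\leq h(c_i)\quad(i\in\N),\qquad h(a_\infty)+h(b_\infty)\leq h(c_\infty).
\end{equation}
Indeed, the generators satisfy \eqref{cone}. Conversely, such a function is eventually constant on each sequence. Its tail is a sum of characteristic functions of tails of types $\{a,c\}$, $\{b,c\}$ and $\{c\}$, and the finitely supported remainder is the sum of the characteristic functions of its upper level sets.

It follows from \eqref{cone} that $\Gamma$ is closed under minima. Let $\alpha$ and $R$ be as in Proposition~\ref{domain}. By Proposition~\ref{monoid}, $R$ is radical factorial of $t$-dimension three, and $\Sigma(R)$ is countable.

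Let $E\subseteq H_\alpha$ be finite and nonempty, and let $\varphi$ be the pointwise minimum of $E$. The function $\min_{e\in E}\sum_p(e(p)-\varphi(p))\chi_{\alpha(p)}$ belongs to $\Gamma$, so it equals $\sum_j\chi_{\alpha(q_j)}$ for some $q_1,\dots,q_l\in\Pi$. Then $\psi=\varphi+\sum_j\chi_{\{q_j\}}$ lies in $H_\alpha$. Since $\psi\geq\varphi$, it lies in $E_t$, and it agrees with $\varphi$ on $Z$. By Lemma~\ref{greedy}, $E_t$ is a finite $t$-product of radical $t$-ideals.

Now define $f:Z\to\N_0$ by
\[
(f(a_i),f(b_i),f(c_i))=\begin{cases}(1,1,1)&\textnormal{if $i\in\N$ is even},\\(0,0,2)&\textnormal{if $i\in\N$ is odd},\\(1,1,2)&\textnormal{if }i=\infty,\end{cases}
\]
and let $I=\{\varphi\in H_\alpha\mid\varphi|_Z\geq f\}$. For $n\in\N$ let $f_n$ agree with $f$ for $i\leq n$ and take the values $(1,1,2)$ for $i>n$. Then $f\leq f_n\in\Gamma$, and $f_n$ extends to an element of $I$. As the fibres of $\alpha$ have at least two elements, the extension can be chosen to vanish at any prescribed $p\in\Pi$. So $I$ is a $t$-ideal by Lemma~\ref{rep}(1), with $\nu_z(I)=f(z)$ for $z\in Z$ and $\nu_p(I)=0$ for $p\in\Pi$.

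Suppose that $I=(L_1\cdots L_m)_t$ with radical $t$-ideals $L_j$. For odd $i$, the prime $P_{c_i}$ is minimal over $I$. By Proposition~\ref{order}(4), each $L_j$ has order at most one at $c_i$, so two of the factors lie in $P_{c_i}$. The same two indices occur for infinitely many $i$. By continuity both factors lie in $P_{c_\infty}$. Since $f(c_\infty)=2$, it follows that $\nu_{c_\infty}(L_j)\leq 1$ for all $j$.

For even $i$, exactly one factor lies in $P_{c_i}$. Some factor lies in $P_{a_i}\subseteq P_{c_i}$ and some factor lies in $P_{b_i}\subseteq P_{c_i}$, so this one factor lies in both. The same index $j$ occurs for infinitely many $i$, and hence $L_j\subseteq P_{a_\infty}\cap P_{b_\infty}$. By \eqref{cone} we get $\nu_{c_\infty}(L_j)\geq 2$, a contradiction.
\end{proof}

The use of addition in Proposition~\ref{finite} cannot be avoided either.

\begin{example}\label{five}
There is a radical factorial monoid $H$ with $|\Sigma(H)|=5$ that is not a $t$-SP-monoid.
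\end{example}

\begin{proof}
Let $Z=\{a,b,c,e,m\}$, and let $\A$ consist of $\emptyset$ and
\[
A_1=\{a,b,c,m\},\quad A_2=\{a,c,e,m\},\quad A_3=\{b,c,e,m\},\quad A_4=\{e,m\}.
\]
Then $a,b<c<m$ and $e<m$, and $e$ is minimal. Let $\alpha:\A\times\{1,2\}\to\A$ be the projection and $H=H_\alpha$. Let $I$ be the $t$-ideal of all $\varphi$ with values at least $1,1,1,2,2$ at $a,b,c,e,m$. The functions $\chi_{A_2}+\chi_{A_3}$ and $\chi_{A_1}+2\chi_{A_4}$ extend to elements of $I$ that vanish at any prescribed point of $\Pi$. So $I$ has exactly these orders, and $P_e$ is minimal over $I$.

Suppose that $I$ is a $t$-product of radical $t$-ideals. As in the previous proof, one factor $L$ lies in $P_a\cap P_b$, and two factors lie in $P_e$. All of them lie in $P_m$. Since $\nu_m(I)=2$, the factor $L$ lies in $P_e$ and $\nu_m(L)=1$. But every $A_i$ contains $m$ and none contains $\{a,b,e\}$. So each element of $L$ has value at least $2$ at $m$, a contradiction.
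\end{proof}

We close with the $t$-class group, the quotient of the group of $t$-invertible fractional $t$-ideals by the principal ones. By \cite[Proposition 4.7]{OR2} it is torsionfree for radical factorial BF-monoids. The BF-assumption cannot be dropped.

\begin{example}\label{torsion}
For every $n\geq 2$ there is a radical factorial $w$-SP-monoid with $t$-class group $\Z/n\Z$.
\end{example}

\begin{proof}
Let $Y=\{0,\dots,n\}^{\N}$. A function $\varphi\in C_c(Y,\Z)$ depends only on the first $l$ coordinates for some $l$. Let $\mu(\varphi)\in\Z/n\Z$ be the sum of its values on the $(n+1)^l$ cylinders of length $l$. This does not depend on $l$. Write $\mu(U)$ for $\mu(\chi_U)$. Every cylinder has $\mu=1$, so each nonempty clopen set contains pairwise disjoint clopen sets with any prescribed finite list of values of $\mu$.

Let $H=\{\varphi\in\ker\mu\mid\varphi\geq 0\}$. If $\varphi\in\ker\mu$, then both $n\varphi^-$ and $n\varphi^-+\varphi$ lie in $H$. So $\ker\mu$ is the quotient group of $H$, and every point of $Y$ is essential. Let $0\neq\varphi\in H$, and write $\varphi=\sum_{j=1}^m\chi_{U_j}$ with clopen sets $U_1\supseteq\dots\supseteq U_m\neq\emptyset$. Choose pairwise disjoint clopen sets $W_j\subseteq U_m$ with $\mu(W_j)=\mu(U_j)$. Then
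\[
\varphi=\chi_{W_1\cup\dots\cup W_m}+\sum_{j=1}^m\chi_{U_j\setminus W_j},
\]
and all summands lie in $H$. Thus $H$ is radical factorial.

Let $\psi:Y\to\N_0$ be continuous, and choose disjoint clopen sets $W,W'$ with $\mu(W)=\mu(W')=-\mu(\psi)$. Then $\psi$ is the minimum of the elements $\psi+\chi_W$ and $\psi+\chi_{W'}$ of $H$. By Lemma~\ref{rep}(1), $I_\psi=\{\varphi\in H\mid\varphi\geq\psi\}$ is a $t$-ideal with pointwise minimum $\psi$. Its $n$-th $t$-power is generated by $n\psi$, so it is $t$-invertible. Conversely, every $t$-finitely generated $t$-ideal has this form. Since $I_\psi$ is principal exactly when $\mu(\psi)=0$, the $t$-class group is $C_c(Y,\Z)/\ker\mu\cong\Z/n\Z$. Finally, the radical of $\varphi+H$ is $I_\psi$, where $\psi$ is the characteristic function of the support of $\varphi$. By Theorem~\ref{known}(2), $H$ is a $w$-SP-monoid.
\end{proof}

\end{document}
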